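\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Diam}{\textnormal{Diam}}
\newcommand{\supp}{\textnormal{Supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpr}{\noindent \textbf{Proof}: ~}
\newcommand{\epr}{~$\blacksquare$\medskip}

\title{An exchange argument for metric sparsification\\
and operator norm localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract}
Chen, Tessera, Wang and Yu proved that metric sparsification implies operator
norm localization, and that solvable locally compact groups have
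sparsification number $1$. We give a simpler proof. The idea is that a sparse
set of maximal measure cannot be improved by inserting a translate of a
F\o lner set. Integrating this fact over all translates shows that the sparse
set carries almost all of the measure. The argument applies equally to
amenable groups and to bounded geometry spaces with property A. We also give a
direct proof that operator norm localization fails for expanders.
\end{abstract}

\section{Introduction}

A metric space has the operator norm localization property if the norm of a
finite propagation operator is detected, up to a fixed factor, by vectors whose
supports have controlled diameter. It has the metric sparsification property if
a fixed proportion of any finite measure is carried by a union of distant
pieces of controlled diameter. Both notions are due to Chen, Tessera, Wang and
Yu \cite{CTWY}, who write $opa(X)$ and $a(X)$ for the best constants. Their
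main result is a criterion together with a class of spaces satisfying it:
$\sqrt{a(X)}\leq opa(X)$ for every metric space $X$, and $a(G)=1$ for every
solvable locally compact group $G$
\cite[Proposition 4.1 and Theorem 3.9]{CTWY}. In this paper, we reprove both
statements in full generality (Proposition~\ref{link} and Theorem~\ref{main}).

Most of the work lies in the second statement. In \cite{CTWY}, sparsification
is shown to be stable under coarse embeddings, separated unions, increasing
unions of open subgroups and extensions. The structure of locally compact
abelian groups then reduces the problem to $\Z$. Two other routes were found
later, both in the discrete setting. For finitely generated amenable groups,
Elek and Tim\'ar \cite[Theorem 2]{ET1} obtain an equivalent property, weighted
hyperfiniteness, by scattering F\o lner sets at random with a density that
balances two error terms. Brodzki, Niblo, \v{S}pakula, Willett and Wright
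\cite{BNSWW} pass from property A to an intermediate property, uniform local
amenability, and then build the sparse set by a greedy recursion.

Our proof does not build the sparse set. We take one of maximal measure and
compare it with the set obtained by inserting a single new piece. This gives
one inequality, whose integral is the required bound (Lemma~\ref{exchange}). No
permanence property of sparsification, structure theorem, random construction
or greedy recursion is involved. Solvability enters only through the classical
existence of F\o lner sets, of which we include a proof. The passage from sparse
sets to operator norms uses the same measure as \cite{CTWY}, and is reduced to
one line of estimates. In the last section, we reprove the theorem on expanders
\cite[Theorem 6.5]{CTWY}. Sections 5 and 7 of \cite{CTWY}, on permanence and on
K-theory, take operator norm localization as a hypothesis and are not revisited
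here.

\section{Operator norm localization}

In this section, we fix notation and recall the analytic property under study.

Let $X$ be a metric space and let $\nu$ be a nonzero positive Borel measure on
$X$ which is locally finite, i.e.\ finite on bounded sets. Let $H$ be a
separable infinite dimensional Hilbert space. For a Borel set $U$, we denote by
$P_U$ the multiplication by its indicator function on $L^2(X,\nu)\otimes H$.
For $A\subseteq X$ and $r>0$, we put
$$[A]_r=\{x\in X: d(x,A)<r\}.$$
Following Roe, a bounded operator $T$ on $L^2(X,\nu)\otimes H$ has propagation
at most $k$ if $\langle T\varphi,\psi\rangle=0$ whenever
$d(\supp(\varphi),\supp(\psi))>k$. In that case $P_UTP_V=0$ whenever
$d(U,V)>k$.

\begin{defn}\label{onl} (Chen, Tessera, Wang and Yu \cite{CTWY})
The space $X$ has the operator norm localization property with constant
$0<c\leq 1$ if to each $k\in\N$ corresponds a number $R=R(k)$ as follows. For
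every $\nu$ and every $T$ of propagation at most $k$, some unit vector
$\varphi$ satisfies
$$\Diam(\supp(\varphi))\leq R\quad\text{and}\quad \|T\varphi\|\geq c\|T\|.$$
We write $opa(X)$ for the supremum of these constants, or $0$ if there is none.
\end{defn}

It is convenient to set
$$\|T\|_R=\sup\{\|T\varphi\|:\ \|\varphi\|\leq 1,\
\Diam(\supp(\varphi))\leq R\}.$$
If $\|T\|_{R(k)}\geq c\|T\|$ for all $k$, $\nu$ and $T$ as above, then
Definition~\ref{onl} holds with every constant smaller than $c$, so that
$opa(X)\geq c$. (For $T=0$, use the vector obtained for the identity.)

\section{Sparse sets and sparsification number}

In this section, we prove the exchange lemma and deduce that solvable locally
compact groups have sparsification number $1$.

\begin{defn}\label{ms} (Chen, Tessera, Wang and Yu \cite{CTWY})
Call a subset of $X$ $(m,D)$-sparse if it is a finite or countable union of
Borel sets $\Omega_i$, its pieces, such that
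\begin{itemize}
\item[(i)] distinct pieces are at distance at least $m$,
\item[(ii)] each piece has diameter at most $D$.
\end{itemize}
The space $X$ has MS($c$), where $0<c\leq 1$, if for each integer $m\geq 1$
there is a number $f(m)$ such that every finite positive Borel measure $\mu$
admits an $(m,f(m))$-sparse set $\Omega$ with $\mu(\Omega)\geq c\mu(X)$. The
sparsification number $a(X)$ is the supremum of these constants, or $0$ if
there is none.
\end{defn}

In both definitions, the control function can be enlarged so as to be integer
valued and non-decreasing.

The following lemma is the heart of the paper. The sets $A_s$ in it may overlap
in any way.

\begin{lem}\label{exchange}
Let $m,\alpha,\beta>0$ and $D\geq 0$. Let $A_s$ and $B_s$ be subsets of $X$,
indexed by a measure space $(S,\sigma)$, with $\Diam(A_s)\leq D$ and
$[A_s]_m\subseteq B_s$. Assume that for every $x\in X$,
$$\sigma\{s: x\in A_s\}\geq\alpha\quad\text{and}\quad
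\sigma\{s: x\in B_s\}\leq\beta,$$
these two sets being measurable. Then every finite positive measure $\mu$
carried by a finite set $Z\subseteq X$ admits an $(m,D)$-sparse set
$\Omega\subseteq Z$ with
$$\mu(\Omega)\geq\frac{\alpha}{\beta}\,\mu(X).$$
\end{lem}

\bpr Let $\Omega$ have maximal measure among the $(m,D)$-sparse subsets of $Z$.
For every $s$, the set
$$(\Omega\smallsetminus B_s)\sqcup(Z\cap A_s)$$
is again $(m,D)$-sparse: the old pieces have only shrunk, and what remains of
them is at distance at least $m$ from the new piece $Z\cap A_s$. By maximality,
$\mu(A_s)\leq\mu(\Omega\cap B_s)$. Both sides are finite sums over points of
$Z$, and integrating them term by term gives
$$\alpha\,\mu(X)\leq\int_S\mu(A_s)\,d\sigma(s)
\leq\int_S\mu(\Omega\cap B_s)\,d\sigma(s)\leq\beta\,\mu(\Omega).
\quad\blacksquare$$

We shall take for the $A_s$ the translates of a F\o lner set. On any locally
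compact group, $|\cdot|$ will denote a \emph{right} Haar measure. The next
statement is classical and holds for all amenable locally compact groups
(Emerson and Greenleaf \cite{EG}). The solvable case is proved at the end of
this section.

\begin{lem}\label{folner}
Let $G$ be a solvable locally compact group, let $K\subseteq G$ be compact and
let $0<c<1$. There is a compact set $F\subseteq G$ with $|F|>0$ and
$|F|\geq c|FK|$.
\end{lem}

As in \cite{CTWY}, metrics on groups are left-invariant, proper and locally
bounded. The last two conditions say that the bounded sets are exactly the
relatively compact ones. The metric need not be continuous, so word metrics are
allowed.

\begin{thm}\label{main}
If $G$ is a solvable, or more generally amenable, locally compact group with
such a metric, then $a(G)=1$.
\end{thm}

\bpr Fix $0<c<1$ and $m\geq 1$. Let $U$ be a bounded Borel neighborhood of $1$
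in the topological group $G$,\footnote{Take a compact neighborhood if ``Borel''
refers to the group topology, and a large open ball if it refers to the metric.
The proof is the same under both conventions.} and let $r=\Diam(U)$. Let $K$ be
a compact set containing the ball $B(1,m+2r)$, let $F$ be as in
Lemma~\ref{folner}, and let $D=\Diam(F)$. For $g\in G$, put
$$A_g=g^{-1}F,\qquad B_g=g^{-1}FK.$$
Since the metric is left-invariant, $\Diam(A_g)=D$ and
$[A_g]_{m+2r}\subseteq B_g$. Moreover,
$$|\{g: x\in A_g\}|=|Fx^{-1}|=|F|,\qquad |\{g: x\in B_g\}|=|FKx^{-1}|=|FK|.$$
By Lemma~\ref{exchange}, every finitely supported measure gives a proportion at
least $c$ of its mass to some $(m+2r,D)$-sparse set.

It remains to round off an arbitrary finite measure $\mu$. As $G$ is
$\sigma$-compact, there are $z_1,\dots,z_n\in G$ such that $W=\bigcup_j z_jU$
satisfies $\mu(W)\geq c\mu(G)$. For $x\in W$, let $q(x)$ be the first $z_j$ with
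$x\in z_jU$. The map $q$ is Borel and moves points by at most $r$. Let $\Omega$
be the sparse set obtained above for the image of $\mu|_W$ under $q$. Then
$q^{-1}(\Omega)$ is $(m,D+2r)$-sparse and has measure at least $c^2\mu(G)$. Since
$D$ and $r$ do not depend on $\mu$, the group has MS($c^2$) for every
$c<1$.\epr

In particular, the theorem applies to $\Z\wr\Z$, which contains every $\Z^n$ and
so has infinite asymptotic dimension. We also recover
\cite[Corollary 3.10]{CTWY}.

\begin{cor}
If $X$ is a Borel subset of a connected Lie group $G$, then $a(X)=1$.
\end{cor}

\bpr We use, as in \cite{CTWY}, the standard fact that $G=PC$ for a closed
solvable subgroup $P$ and a compact set $C$. Choose $U$ with $C$ in its
interior. The points $z_j$ can then be taken in $P$, so it is enough to run the
first half of the preceding proof in $P$. Thus $a(G)=1$. A measure on $X$ is a
measure on $G$, and a sparse set remains sparse when intersected with $X$.\epr

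Although we shall not need it, let us note that the lemma also gives at once
the following result of \cite[Proposition 3.2 and Theorem 3.8]{BNSWW}.

\begin{cor}
If $X$ is a discrete metric space with bounded geometry and property A, then
$a(X)=1$.
\end{cor}

\bpr Fix $m$ and $\eps>0$, and let $p$ bound the cardinality of the balls of
radius $m$. Property A provides $R$ and probability measures $\xi_x$ carried by
$B(x,R)$, with $\|\xi_x-\xi_y\|_1\leq\eps$ when $d(x,y)<m$. Give
$S=X\times(0,1)$ the product of the counting and Lebesgue measures, and put
$A_{z,t}=\{x:\xi_x(z)>t\}$ and $B_{z,t}=[A_{z,t}]_m$. Then
$$\sigma\{s:x\in A_s\}=1,\qquad
\sigma\{s:x\in B_s\}=\sum_z\ \max_{y:\,d(x,y)<m}\xi_y(z)\leq 1+p\eps.$$
Apply Lemma~\ref{exchange}, with $D=2R$, to the restriction of a given measure
to a finite set carrying almost all of its mass.\epr

We should point out that improving a packing by local replacement is a familiar
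device. Elek and Tim\'ar use it for Borel packings \cite[Section 3]{ET2}. Guo,
Li, Zhang and Zhu \cite[Section 2]{GLZZ} apply it to a sparse set of maximal
cardinality, in a space already known to have the sparsification property, in
order to verify Hall's matching condition. We are not aware of an earlier use
of it to prove sparsification itself.

Finally, we recall the usual construction of F\o lner sets in solvable groups.

\medskip
\noindent\textbf{Proof of Lemma~\ref{folner}}: ~We argue by induction on the
derived length, starting from the trivial group. Let $N$ be the closure of
$[G,G]$, which has smaller derived length, and let $\pi:G\to G/N$ be the
projection. We may assume that $K$ is a neighborhood of $1$. Then
$K^2\subseteq EK$ for a finite set $E$, whence $K^{n+1}\subseteq E^nK$. As $G/N$
is abelian, $\pi(E^n)$ has at most $(n+1)^{\#E}$ elements. So the positive
numbers $|\pi(K^n)|$ grow at most polynomially, and some $n\geq 1$ satisfies
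$$|\pi(K^n)|\geq\sqrt{c}\,|\pi(L)|,\qquad\text{where } L=K^{n+1}.$$
Let $C=N\cap LL^{-1}$. By induction, there is a compact set $F_0\subseteq N$ with
$|F_0|\geq\sqrt{c}\,|F_0C|>0$, measures being taken in $N$. Put $F=F_0K^n$.

With suitable normalizations, Weil's formula \cite[Section 2.6]{Fol} reads
$|A|=\int_{G/N}|N\cap Ag^{-1}|\,d(Ng)$ for compact $A\subseteq G$. If
$g\in K^n$, then $N\cap Fg^{-1}\supseteq F_0$. On the other hand, $FK=F_0L$
meets only the cosets $Ng$ with $g\in L$, and for such $g$ we have
$N\cap FKg^{-1}\subseteq F_0C$. Hence
$$|F|\geq|F_0|\,|\pi(K^n)|\geq c\,|F_0C|\,|\pi(L)|\geq c\,|FK|>0.
\quad\blacksquare$$

\section{From sparsification to operator norm localization}

In this section, we compare the two constants. The choice of the measure $\mu$
below is that of \cite[Section 4]{CTWY}. There, one assembles a vector with
sparse support, shows that $T$ sends its components to orthogonal vectors, and
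selects a component. These steps can be omitted by estimating $T\varphi$
directly on each piece.

\begin{prop}\label{link}
Every metric space $X$ satisfies $\sqrt{a(X)}\leq opa(X)$. More precisely, if
$X$ has MS($c$) with function $f$, and if $T$ has propagation at most $k$, then
$$\sqrt{c}\,\|T\|\leq\|T\|_R,\qquad\text{where } R=f(2k+2)+2k+2.$$
\end{prop}

\bpr Given $\varphi\in L^2(X,\nu)\otimes H$, let $\Omega_i$ be the pieces given by
Definition~\ref{ms} for $m=2k+2$ and $d\mu=\|T\varphi\|_H^2\,d\nu$. The open sets
$U_i=[\Omega_i]_{k+1}$ are disjoint and have diameter at most $R$. Since
$d(\Omega_i,X\smallsetminus U_i)>k$, we have $P_{\Omega_i}T=P_{\Omega_i}TP_{U_i}$.
Therefore
$$c\|T\varphi\|^2\leq\sum_i\|P_{\Omega_i}TP_{U_i}\varphi\|^2
\leq\|T\|_R^2\sum_i\|P_{U_i}\varphi\|^2\leq\|T\|_R^2\,\|\varphi\|^2.
\quad\blacksquare$$

\begin{cor}
Solvable locally compact groups, and Borel subsets of connected Lie groups,
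have operator norm localization number $1$.
\end{cor}

For discrete spaces with bounded geometry, operator norm localization
conversely implies metric sparsification, by Sako \cite{Sako} together with
\cite{BNSWW}.

\section{Expanding graphs}

In this section, we show that powers of the random walk operator prevent norm
localization on expanders.

Let $X_n$ be finite graphs of degree at most $b$, with vertex sets $V_n$ such
that $\#V_n\to\infty$. They form an expanding sequence if there is $0<h\leq b$
such that every $A\subseteq V_n$ with $\#A\leq\#V_n/2$ is joined to its
complement by at least $h\,\#A$ edges. Give $V=\bigsqcup_nV_n$ any metric which
restricts to the path metric on each $V_n$.

For $x\neq y$ in $V_n$, let $M_{x,y}$ be the number of edges between $x$ and $y$,
divided by $b$. Choose the diagonal entries so that each row of $M$ has sum $1$.
The matrix $M$ is symmetric and has non-negative entries. Put
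$\theta=\sqrt{1-h^2/b^2}<1$. The following is the standard computation behind
the discrete Cheeger inequality (Dodziuk \cite{Dod}, Mohar \cite{Moh}).

\begin{lem}\label{cheeger}
If $B\subseteq V_n$ and $\#B\leq\#V_n/2$, then $\|P_BMP_B\|\leq\theta$.
\end{lem}

\bpr Let $u$ be a real unit vector supported in $B$, and let
$\lambda=\langle Mu,u\rangle$. Apply the expansion inequality to the sets
$\{u^2>t\}$, integrate over $t>0$, and then use the Cauchy--Schwarz inequality:
$$\frac{2h}{b}\leq\sum_{x,y}M_{x,y}\,|u(x)-u(y)|\,|u(x)+u(y)|
\leq\sqrt{2-2\lambda}\,\sqrt{2+2\lambda}.$$
Thus $|\lambda|\leq\theta$, which suffices since $P_BMP_B$ is real and
symmetric.\epr

\begin{thm}
For every expanding sequence of graphs, $opa(V)=0$.
\end{thm}

\bpr Given $k$ and $R$, take $n$ so large that closed balls of radius $R+k$ in
$V_n$ contain at most half of the vertices. Let $T=M^k\otimes I$ on
$\ell^2(V_n)\otimes H$, extended by zero to $\ell^2(V)\otimes H$. It has
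propagation at most $k$, and $\|T\|\geq 1$ because $M$ fixes the constants.

To estimate $\|T\|_R$, it is enough to consider vectors $\varphi$ supported in a
subset of $V_n$ of diameter at most $R$. The vectors $(M^j\otimes I)\varphi$,
for $0\leq j\leq k$, are then supported in a single ball $B$ of radius $R+k$ in
$V_n$. So $T\varphi=((P_BMP_B)^k\otimes I)\varphi$, and Lemma~\ref{cheeger} gives
$\|T\|_R\leq\theta^k$. Taking $R=R(k)$, we see that a constant $c$ as in
Definition~\ref{onl} would satisfy $0<c\leq\theta^k$ for all $k$, which is
impossible.\epr

A related proof, which goes through uniform local amenability, is given in
\cite[Sections 3 and 4]{BNSWW}. Taking powers of an operator is also the usual
way to improve localization constants, see \cite[Section 3]{Sako}.

\end{document}
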